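\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Descent on the Width and the Classification of $T$-Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzyk, Nill and Prince showed that $T$-polygons fall into ten mutation classes. We prove this by a short argument in plane lattice geometry, which needs no computer and no earlier classification. A single inequality at one vertex shows that every $T$-polygon can be mutated either into a strip of width two or to one explicit triangle. As a consequence we recover the theorem that the toric $\QQ$-Gorenstein degenerations of a smooth del Pezzo surface are joined to each other by chains of pencils.
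\end{abstract}

\maketitle

\section{Introduction}

A toric del Pezzo surface is the surface $X_P$ defined by the fan over the faces of a Fano polygon $P$. It is a $\QQ$-Gorenstein ($qG$) degeneration of a smooth del Pezzo surface exactly when $P$ is a \emph{$T$-polygon}, meaning that the lattice height of each edge divides its lattice length. One smooth surface usually has infinitely many such degenerations. New ones are produced from old ones by \emph{mutation} of polygons \cite{ACGK}, and the surfaces before and after a mutation are two fibres of a $qG$-family over $\PP^1$ \cite{Ilten, ACC}. The following theorem shows that mutation accounts for all the toric degenerations.

\begin{Theorem}[Kasprzyk--Nill--Prince \cite{KNP}]\label{thm:main}
The $T$-polygons form exactly ten mutation equivalence classes.
\end{Theorem}

\begin{Corollary}\label{cor:main}
Suppose that a smooth del Pezzo surface $X$ has $qG$-degenerations to the toric surfaces $X_P$ and $X_Q$. Then there are $qG$-families $f_i\colon \mathcal X_i\to\PP^1$, $1\le i\le k$, whose scheme-theoretic fibres satisfy
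\[
f_1^*(0)=X_P,\qquad f_i^*(\infty)=f_{i+1}^*(0)\quad (1\le i<k),\qquad f_k^*(\infty)=X_Q .
\]
\end{Corollary}

We know of three earlier proofs. Kasprzyk, Nill and Prince determine the $35$ $T$-polygons whose area is not lowered by any mutation, and then sort them into classes. Lutz \cite{Lutz} gives a geometric proof motivated by mirror symmetry. He attaches a rational elliptic surface to a $T$-polygon, and applies Friedman's classification of negative semi-definite anticanonical pairs \cite{Friedman}, the Torelli theorem of Gross--Hacking--Keel \cite{GHK}, and the factorization theorem of Hacking--Keating \cite{HK}. Recently Nordskova and Van den Bergh \cite{NVdB} reproved the classification in the setting of exceptional collections; they also list the polygons of locally minimal area, and connect them by a computer search. The theorem has been applied to $q$-Painlev\'e equations \cite{Mizuno}, to helices on del Pezzo surfaces \cite{Bousseau}, and to filtered sheaves on elliptic curves \cite{BBG}.

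The purpose of this paper is to prove Theorem~\ref{thm:main} directly from the definitions. The idea of studying a minimal member of a mutation class is taken from \cite{KNP}, and goes back to the descent for the Markov equation. What is new is the quantity that we minimize.

Here is an outline. Every $T$-polygon can be placed so that its lowest points lie on the line $y=-1$. Among all polygons of a given class placed in this way, we choose one for which the maximum $H$ of $y$ is least. We then mutate at one of the two edges through the top vertex. This cannot lower $H$, and the resulting inequality \eqref{eq:key} is so restrictive that either $H=1$ or the polygon is one particular triangle (Proposition~\ref{prop:descent}). When $H=1$ the polygon lies in the strip $|y|\le 1$, where a few explicit mutations bring it to a normal form (Proposition~\ref{prop:narrow}). Two known invariants show that the ten normal forms are inequivalent.

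No outside result enters the proof of Theorem~\ref{thm:main}. To deduce Corollary~\ref{cor:main} we use, as the earlier treatments do, the $qG$-deformation theory of \cite{ACC}. Our argument is special to $T$-polygons; for the analogue of Corollary~\ref{cor:main} for other Fano polygons, see \cite[Theorem~39]{Corti}.

\section{Mutations of polygons}\label{sec:mutations}

This section fixes notation and records how a mutation changes a polygon. Let $M=\ZZ^2$, with coordinates $x,y$, and write $z\wedge z'=\det(z,z')$.

A \emph{Fano polygon} is a convex lattice polygon $P\subset M_\RR$ which has primitive vertices and contains the origin in its interior. We orient its boundary counterclockwise. If an edge $E$ runs from $p$ to $p'$, write $p'-p=\ell_E\,e$ with $e\in M$ primitive and $\ell_E>0$. We call $e$ the \emph{direction} and $\ell_E$ the \emph{length} of $E$. Put
\[
w_E(z)=z\wedge e,\qquad S_E(z)=z-w_E(z)\,e .
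\]
The linear function $w_E$ attains its maximum over $P$ along $E$, and this maximum $h_E$ is the \emph{height} of $E$. Thus $p\wedge p'=\ell_Eh_E$. The shear $S_E$ lies in $\SL_2(\ZZ)$ and preserves $w_E$.

\begin{Definition}
A Fano polygon $P$ is a \emph{$T$-polygon} if $h_E$ divides $\ell_E$ for each edge $E$. In that case we set $n(P)=\sum_E \ell_E/h_E$, and we let $\Gamma(P)\subset M$ be the sublattice spanned by the directions of the edges.
\end{Definition}

The invariant $n$ comes from \cite{AK} and, in dual form, $\Gamma$ comes from \cite{KNP}.

Let $E$ be an edge of a $T$-polygon $P$, with direction $e$, and let $w_E(P)=[-h^*,h_E]$. For $t$ in this interval write
\[
P\cap\{w_E=t\}=[z_-(t),z_+(t)],\qquad z_+(t)-z_-(t)=f(t)\,e,\quad f(t)\ge0 .
\]
We call the paths $z_-$ and $z_+$ the \emph{back arc} and the \emph{front arc}. The function $f(t)-t$ is concave. It is positive at $t=-h^*$, and it equals $\ell_E-h_E\ge0$ at $t=h_E$, so it is nowhere negative.

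\begin{Definition}\label{def:mutation}
The \emph{mutation of $P$ at $E$} is
\[
\mu_E(P)=\bigcup_{-h^*\le t\le h_E}\,[z_-(t),\,z_+(t)-te].
\]
In other words, the back arc stays fixed and the front arc is moved by $S_E$. Two $T$-polygons are \emph{mutation equivalent} if they are related by a sequence of mutations and elements of $\GL_2(\ZZ)$.
\end{Definition}

In the usual language, $\mu_E$ is the mutation with respect to the inner normal $-w_E$ with factor $[0,e]$. A mutation with any other factor is a composition of these and a shear, so this is the usual equivalence relation; see \cite[Section~2.1]{KNP}.

\begin{Lemma}\label{lem:mutation}
Let $E$ be an edge of a $T$-polygon $P$, with direction $e=(a,b)$, and let $P'=\mu_E(P)$.
\begin{enumerate}
\item[(a)] $P'$ is a $T$-polygon with $n(P')=n(P)$ and $\Gamma(P')=\Gamma(P)$.
\item[(b)] $P$ and $P'$ have the same image under $w_E$, and the same slice $w_E=0$.
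\item[(c)] If $b>0$, then $\min_{P'}y=\min_Py$ and $\max_{P'}y=\max_P\,(y-bw_E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (b) is immediate from the definition. In coordinates adapted to $e$, the polygon $P$ is the region between the graphs of a convex and a concave function of $t$, and the mutation subtracts $t$ from the concave one. So $P'$ is a convex polygon, and by (b) the origin is interior to it. Its vertices are vertices of $P$ or their images under $S_E$, so they are primitive.

The edges on the two arcs keep their lengths and heights. The edge $E$, of height $h_E$, loses length $h_E$ and may shrink to a vertex. The opposite face, which is an edge or a vertex on the line $w_E=-h^*$, gains length $h^*$ and so becomes an edge $E^*$ of height $h^*$. Hence $P'$ is a $T$-polygon and $n(P')=n(P)$. Both $\Gamma(P)$ and $\Gamma(P')$ contain $e$, and $S_E$ changes lattice vectors by multiples of $e$, so $\Gamma(P')=\Gamma(P)$. This proves (a).

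If $b>0$, then the minimum of $y$ on the slice $w_E=t$ is $y(z_-(t))$ for both polygons. The maximum of $y$ on this slice of $P'$ is $y(z_+(t))-bt$, which is the maximum of $y-bw_E$ on the slice of $P$. This proves (c).
\end{proof}

Mutating $P'$ at $E^*$ gives $S_E(P)$, so mutation equivalence is symmetric.

\begin{Example}\label{ex:mutation}
Our explicit computations use two kinds of mutation. Mutation at a horizontal bottom edge applies $(x,y)\mapsto(x+y,y)$ to the right-hand boundary. Mutation at a vertical right-hand edge applies $(x,y)\mapsto(x,y-x)$ to the upper boundary, and the new maximum of $y$ is $\max_P(y-x)$. Figure~\ref{fig:mutation} shows a mutation of the second kind.
\end{Example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw[fill=black!10] (0,1)--(-1,-1)--(2,-1)--(2,1)--cycle;
\draw[line width=1.8pt] (2,-1)--(2,1);
\foreach \i in {-1,0,1,2} \foreach \j in {-1,0,1} \fill (\i,\j) circle (1.3pt);
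\draw (0,0) circle (3.5pt);
\node[right] at (2,0) {$E$};
\end{scope}
\draw[->] (3.2,0)--(4.6,0);
\begin{scope}[xshift=7cm]
\draw[fill=black!10] (0,1)--(-1,0)--(-1,-1)--(2,-1)--cycle;
\draw[line width=1.8pt] (-1,0)--(-1,-1);
\foreach \i in {-1,0,1,2} \foreach \j in {-1,0,1} \fill (\i,\j) circle (1.3pt);
\draw (0,0) circle (3.5pt);
\node[left] at (-1,-0.5) {$E^*$};
\end{scope}
\end{tikzpicture}
\caption{The mutation of $\conv\{(0,1),(-1,-1),(2,-1),(2,1)\}$ at $E$ is $\conv\{(0,1),(-1,0),(-1,-1),(2,-1)\}$. The origin is circled.}
\label{fig:mutation}
\end{figure}

\section{The width of a $T$-polygon}\label{sec:width}

In this section we mutate an arbitrary $T$-polygon into a horizontal strip of width at most three. The first step is to find a supporting line at lattice distance one from the origin. Its existence is known: it says that $-K_{X_P}$ has a section other than the toric boundary, and it follows from the Ehrhart series of the dual polygon \cite{AK, KW} (compare \cite{MM}). We give a direct proof.

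\begin{Lemma}\label{lem:line}
Every $T$-polygon is $\GL_2(\ZZ)$-equivalent to one with $\min y=-1$.
\end{Lemma}

\begin{proof}
Number the vertices $p_i$ of $P$ cyclically and counterclockwise. Let $E_i=[p_{i-1},p_i]$ and $u_i=w_{E_i}/h_{E_i}$, and choose $q_i\in M$ with $p_i\wedge q_i=1$. We claim that
\begin{equation}\label{eq:cycle}
u_i(q_{i-1})\equiv u_i(q_i)\pmod{\ZZ}\qquad\text{and}\qquad u_i(q_i)<u_{i+1}(q_i).
\end{equation}
Since $h_{E_i}$ divides $\ell_{E_i}$, a power of $S_{E_i}$ takes $p_{i-1}$ to $p_i$. This power has determinant $1$, so it takes $q_{i-1}$ into $q_i+\ZZ p_i$. It also preserves $u_i$, and $u_i(p_i)=1$, which gives the congruence. The function $u_{i+1}-u_i$ vanishes at $p_i$ and is positive at $p_{i+1}$. It is therefore positive at $q_i$, which lies on the same side of $\RR p_i$ as $p_{i+1}$. This gives the inequality.

Some interval $[u_i(q_i),u_{i+1}(q_i)]$ must contain an integer, because otherwise \eqref{eq:cycle} would make the fractional part of $u_i(q_i)$ increase strictly all the way around the cycle. So there is a convex combination $u$ of some $u_i$ and $u_{i+1}$ with $u(q_i)\in\ZZ$. It satisfies $\max_Pu=u(p_i)=1$. As $p_i,q_i$ is a basis of $M$, the function $u$ is integral and primitive, and we may choose coordinates with $y=-u$.
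\end{proof}

By a \emph{horizontal move} we mean a mutation at a horizontal edge or a shear $(x,y)\mapsto(x+ky,y)$ with $k\in\ZZ$. By Lemma~\ref{lem:mutation}(b), these change neither the range of $y$ nor the slice $y=0$. If a $T$-polygon has a horizontal top edge $E$, then $\ell_E/h_E$ horizontal moves shrink this edge to a vertex.

Call a $T$-polygon \emph{narrow} if it lies in the strip $|y|\le1$, and let
\[
P_1=\conv\{(1,2),(-5,-1),(4,-1)\}.
\]

\begin{Proposition}\label{prop:descent}
Every $T$-polygon is mutation equivalent to a narrow polygon or to $P_1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:line}, the given class contains polygons with $\min y=-1$. Choose such a polygon $P$ for which $H=\max_Py$ is least. If $H=1$ then $P$ is narrow, so assume that $H\ge2$. After horizontal moves, $P$ meets the line $y=H$ in a single vertex $q$.

Let $E$ be the edge ending at $q$ and $E'$ the edge starting at $q$. Denote their heights by $h$ and $h'$, and their directions by $e=(a,b)$ and $-e'=-(a',b')$, so that $b,b'\ge1$. Reflecting in the $y$-axis if necessary, we may assume that $b\le b'$, and that $h\ge h'$ if $b=b'$. Each edge is at least as long as its height and lies in the strip $-1\le y\le H$, so
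\begin{equation}\label{eq:fit}
hb\le H+1,\qquad h'b'\le H+1 .
\end{equation}
Let $D=e'\wedge e$, a positive integer. From $h=q\wedge e$ and $h'=e'\wedge q$ we get
\begin{equation}\label{eq:D}
Dq=he'+h'e,\qquad\text{and in particular}\qquad DH=hb'+h'b .
\end{equation}

\smallskip
\emph{Step 1: the inequality.}
The polygon $P$ is contained in the triangle $\Delta$ bounded by the lines through $E$ and $E'$ and the line $y=-1$. The vertices of $\Delta$ are
\[
q,\qquad z=q-\frac{H+1}{b}\,e,\qquad z'=q-\frac{H+1}{b'}\,e' .
\]
Put $\varphi=y-bw_E$. Lemma~\ref{lem:mutation}(c) and the minimality of $H$ give $\max_P\varphi\ge H$. The values $\varphi(q)=H-hb$ and $\varphi(z)=-1-hb$ are less than $H$. Hence $\varphi(z')\ge H$, and equality is possible only if $z'\in P$. Using \eqref{eq:D} to eliminate $D$, we find
\[
\varphi(z')=-1-hb+(H+1)\frac{Db}{b'}
=H+\frac{H+1}{H}\left(\frac{h'b^2}{b'}+\frac{hb}{H+1}-H\right).
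\]
Therefore
\begin{equation}\label{eq:key}
\frac{h'b^2}{b'}+\frac{hb}{H+1}\ \ge\ H,\qquad\text{with equality only if } z'\in P .
\end{equation}
By \eqref{eq:fit}, the second term on the left is at most $1$.

\smallskip
\emph{Step 2: $b=b'$.}
Suppose that $b<b'$. Then $b'\ge2$, and \eqref{eq:key} gives
\[
H-1\ \le\ \frac{h'b^2}{b'}\ \le\ \frac{h'(b'-1)^2}{b'}\ \le\ h'b'-\frac32h' .
\]
Since $h'b'\le H+1$, this forces $h'=1$ and $b'=H+1$. The first inequality now reads $b^2\ge H^2-1$, so $b=H$, and then $h=1$ by \eqref{eq:fit}. Now \eqref{eq:D} says that $DH=2H+1$, which is impossible for $H\ge2$.

So $b=b'$. By \eqref{eq:fit} and \eqref{eq:key} we have $H-1\le h'b\le hb\le H+1$, and $h'b=H-1$ forces $hb=H+1$. Thus $DH=hb+h'b$ lies between $2H$ and $2H+2$. It follows that either $D=2$, or else $D=3$, $H=2$ and $hb=h'b=3$.

\smallskip
\emph{Step 3: $D\neq2$.}
Suppose that $D=(a'-a)b$ equals $2$. If $b=2$, then $a$ and $a'$ are odd and $4$ divides $D$; so $b=1$. Then $h=x(q)-aH$ is prime to $H$, because $q$ is primitive. In particular $h\ne H$, so $(h,h')=(H+1,H-1)$. Equality holds in \eqref{eq:key}, so $z'\in P$. Also $z=q-he$ lies on $E$, and therefore $P=\Delta$. After a horizontal shear, $e=(-1,1)$ and $e'=(1,1)$, and \eqref{eq:D} gives
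\[
P=\conv\{(1,H),(-H,-1),(H+2,-1)\}.
\]
One mutation at the bottom edge turns this into
\[
\conv\{(1,H),(-H,-1),(H+1,-1),(H+1,H)\},
\]
on which the maximum of $y-x$ is $H-1$. A mutation at the vertical edge now produces a polygon with $\min y=-1$ and $\max y=H-1$, contrary to the choice of $H$.

\smallskip
\emph{Step 4: conclusion.}
We are left with $D=3$, $H=2$ and $hb=h'b=3$. Both $E$ and $E'$ reach the line $y=-1$, so $P=\Delta$. If $b=3$, then $h=h'=1$, so $z\wedge q=1$, and $q+z+z'=0$ by \eqref{eq:D}. In the basis $z,q$ the polygon is then $\conv\{(1,0),(0,1),(-1,-1)\}$. This is narrow, contrary to the choice of $H$. Hence $b=1$ and $h=h'=3$. After a horizontal shear, $e=(-1,1)$ and $e'=(2,1)$, so $q=e+e'=(1,2)$ and $P=P_1$.
\end{proof}

\begin{Example}
The triangle $\conv\{(2,9),(-3,-1),(2,-1)\}$ shows why $H$ is a better measure than the area. No mutation lowers its area, so a descent on the area stops there. Mutation at its vertical edge raises the area, but lowers $H$ from $9$ to $7$.
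\end{Example}

\section{The classification of $T$-polygons}\label{sec:classification}

\subsection{Narrow polygons}

In this subsection we reduce every narrow polygon to one of the following nine:
\begin{align*}
P_2&=\conv\{(0,1),(-4,-1),(4,-1)\},\\
P_d&=\conv\{(0,1),(-4,-1),(5-d,-1),(1,0)\},\qquad 3\le d\le 9,\\
P_{8'}&=\conv\{(0,1),(-1,-1),(1,-1)\}.
\end{align*}

\begin{Proposition}\label{prop:narrow}
Every narrow $T$-polygon is mutation equivalent to one of $P_2,\dots,P_9,P_{8'}$.
\end{Proposition}

\begin{proof}
Say that a narrow polygon $P$ has \emph{type} $(\lambda,\rho)$ if it meets the $x$-axis in the interval $[-\lambda,\rho]$. By horizontal moves, which preserve the type, we arrange that $P$ meets the line $y=1$ only in the point $(0,1)$. Then
\[
P=\conv\{(0,1),(-\lambda,0),(-l,-1),(r,-1),(\rho,0)\},
\]
where $[-l,r]\times\{-1\}$ is the bottom face, so that $l,r$ are integers with $l+r\ge0$.

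If $\rho=1$, then $r\le2$ by convexity. If $\rho\ne1$, then $(\rho,0)$ is not a primitive lattice point, so the right-hand boundary is a single edge $E$ from $(r,-1)$ to $(0,1)$, and $r=2\rho\neq 2$. Here $\ell_E=\gcd(r,2)$ and $\ell_Eh_E=r$. As $h_E$ divides $\ell_E$, we get $r=1$ or $r=4$. So there are three possibilities:
\[
(\rho,r)=(\tfrac12,1),\qquad\quad \rho=1\text{ and }r\le2,\qquad\quad (\rho,r)=(2,4).
\]
The same holds for $(\lambda,l)$.

If the type is $(2,2)$, then $P=P_2$. If it is $(\frac12,\frac12)$, then $P=P_{8'}$. If it is $(2,1)$, then $-4\le r\le2$ and $P=P_{5-r}$. It is therefore enough to reach a narrow polygon of one of these three types. Up to reflection in the $y$-axis, the other types are $(\frac12,2)$, $(\frac12,1)$ and $(1,1)$. For type $(1,1)$ we may also assume that $l\ge r$, so that $l\in\{0,1,2\}$. The following three cases cover all of these.

\smallskip
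\emph{Case 1: $\lambda\le1$ and $\rho=1$, and either $l=1$, or $l=2$ and $r>-2$.}
If $l=1$, apply the shear $(x,y)\mapsto(x+y,y)$. If $l=2$, mutate once at the bottom edge. Either way we obtain a narrow polygon which contains $(-2,-1)$, $(1,0)$ and $(1,1)$, and on which $x\le1$ and $y-x\le1$. Mutate it at its edge on the line $x=1$. The result is narrow by Lemma~\ref{lem:mutation}(c). It lies in $-2\le x\le1$, it has an edge from $(-2,1)$ to $(-2,-1)$, and it contains the image $(1,0)$ of $(1,1)$. So it has type $(2,1)$.

\smallskip
\emph{Case 2: the type is $(\frac12,2)$.}
Here $P=\conv\{(0,1),(-1,-1),(4,-1)\}$. Two mutations at the bottom edge give the polygon on the left of Figure~\ref{fig:mutation}. The polygon on the right has type $(1,1)$ and $l=1$, so Case~1 applies to it.

\smallskip
\emph{Case 3: the type is $(1,1)$, and $(l,r)$ is $(0,0)$ or $(2,-2)$.}
Here $P$ is $\conv\{(\pm1,0),(0,\pm1)\}$ or $\conv\{(0,1),(-2,-1),(1,0)\}$. The linear map $(x,y)\mapsto(x,y-x)$ takes each of these to a narrow polygon of type $(\frac12,\frac12)$.
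\end{proof}

\subsection{The ten classes}

We now prove Theorem~\ref{thm:main}, in the following more precise form.

\begin{Theorem}\label{thm:ten}
The polygons $P_1,\dots,P_9,P_{8'}$ are $T$-polygons, and every $T$-polygon is mutation equivalent to exactly one of them.
\end{Theorem}

\begin{proof}
The pairs (length, height) along the boundaries are as follows. For $P_3$, the last two segments together form one edge.
\[
\begin{array}{l|lll|c}
 & \text{left} & \text{bottom} & \text{right} & n\\ \hline
P_1 & (3,3) & (9,1) & (3,3) & 11\\
P_2 & (2,2) & (8,1) & (2,2) & 10\\
P_d,\ 3\le d\le 9 & (2,2) & (9-d,1) & (1,1),\,(1,1) & 12-d\\
P_{8'} & (1,1) & (2,1) & (1,1) & 4
\end{array}
\]
So all ten are $T$-polygons. By Propositions~\ref{prop:descent} and~\ref{prop:narrow}, every class contains one of them. By Lemma~\ref{lem:mutation}(a), the number $n$ and the index of $\Gamma$ in $M$ are constant on each class. The number $n$ separates all the polygons except $P_8$ and $P_{8'}$, and for these we have $\Gamma(P_8)=M$ and $\Gamma(P_{8'})=\ZZ\oplus2\ZZ$.
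\end{proof}

\begin{Remark}
The count is the same if $\GL_2(\ZZ)$ is replaced by $\SL_2(\ZZ)$ in Definition~\ref{def:mutation}, because every class contains a polygon preserved by a lattice reflection. The triangles $P_1$, $P_2$ and $P_{8'}$ have this property. For the classes of $P_3,\dots,P_9$ take, in this order, the triangle $\conv\{(-1,-1),(2,-1),(-1,2)\}$, the square $[-1,1]^2$, the part of this square where $x+y\le1$, and the polygons of $\PP^2$ blown up in three, two, one and zero torus-fixed points.
\end{Remark}

\subsection{Toric degenerations}

To pass from polygons to surfaces, we quote two results on $qG$-deformations. Neither depends on the classification.
\begin{enumerate}
\item[(A)] For a Fano polygon $P$, the surface $X_P$ has a $qG$-smoothing if and only if $P$ is a $T$-polygon. In that case the smoothings have Euler number $n(P)$, and their diffeomorphism type depends only on the mutation class of $P$. See \cite[Lemma~6, Theorem~3, and the paragraph after the proof of Theorem~3]{ACC}.
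\item[(B)] If $P'$ is a mutation of $P$, then there is a $qG$-family over $\PP^1$ whose scheme-theoretic fibres over $0$ and $\infty$ are $X_P$ and $X_{P'}$. See \cite[Lemma~7]{ACC}, which refines \cite{Ilten}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By (B), it suffices to show that $P$ and $Q$ are mutation equivalent. By (A), they are $T$-polygons, and $n(P)$ and $n(Q)$ both equal the Euler number of $X$. If this number is not $4$, we are done by Theorem~\ref{thm:ten} and the table in its proof. There are two classes with $n=4$. The polygons of the smooth toric surfaces $\FF_1$ and $\PP^1\times\PP^1$ both have $n=4$, and these surfaces are not diffeomorphic, since one intersection form is odd and the other is even. By (A), these two polygons represent the two classes, and the diffeomorphism type of $X$ determines which class contains both $P$ and $Q$.
\end{proof}

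\end{document}
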